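\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\source}{\mathbf{s}}
\newcommand{\range}{\mathbf{r}}
\newcommand{\G}{\mathcal G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\hat}{\widehat}

\title{A short proof of the simplicity criterion for Katsura algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
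Aakre and Szak\'acs determined, in terms of the defining matrices, when the singular ideal of a unital Katsura algebra or of its Steinberg algebra vanishes, and deduced a criterion for simplicity. We prove their theorem directly from the definitions, by one argument that serves for the $C^*$-algebra and for every field. The same method gives their criterion for the faithful quotient. We also show that simplicity of unital Katsura algebras is decidable in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

By the Kirchberg--Phillips theorem, $K$-theory classifies the Kirchberg algebras that satisfy the UCT. It is therefore useful to have concrete models with prescribed $K$-theory, and Katsura \cite{Ka} supplied them with his algebras $\mathcal O_{A,B}$, defined by two integer matrices. Not every pair of matrices gives a simple algebra, and one would like to read off from $A$ and $B$ which pairs do.

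Exel and Pardo \cite{EP} described the unital Katsura algebras by self-similar actions on graphs, and hence by ample groupoids, and they settled the question when the groupoid is Hausdorff. In the non-Hausdorff case there is a further obstruction to simplicity, the \emph{singular ideal} of functions whose support has empty interior \cite{CEPSS}. General criteria for its vanishing have been obtained from Hausdorff covers and quasi-regular representations \cite{BGHL,H1,GH}, most recently for all \'etale groupoids with amenable isotropy \cite{H2}.

For Katsura algebras the problem was solved by Aakre and Szak\'acs \cite[Theorems 3.3 and 5.7]{AS}. They lift it from the Steinberg algebra to an inverse semigroup algebra, apply descriptions of the tight and singular ideals from \cite{SS,Aa}, and distinguish three cases according to the kernel and the tight kernel of the action. To reach the $C^*$-algebra, they pass to the gauge invariant subgroupoid by a conditional expectation, show that it is amenable with abelian isotropy, and invoke two theorems of Gonzales and Hume \cite{GH}.

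We prove the full result, Theorem \ref{thm:main} below, without any of these tools. A singular function always produces finitely many group elements at one vertex whose strongly fixed paths form a dense proper subset of the paths from that vertex (Proposition \ref{prop:key}). In a Katsura action, a non-identity element strongly fixes an infinite path exactly when it fixes the path and the path contains an edge on which $B$ vanishes. These two facts give the theorem in a few lines. The only analytic input is that the reduced norm dominates the supremum norm. The simplicity criterion (Corollary \ref{cor:main}) then follows from the standard theorem on ample groupoids, as in \cite{AS}.

The principle behind Proposition \ref{prop:key} is known. Clark, Exel, Pardo, Sims and Starling \cite{CEPSS} excluded singular functions when compact open sets are regular open, and applied this to one non-Hausdorff Katsura algebra. Neshveyev and Schwartz \cite{NS} showed that a non-zero singular ideal requires an \emph{extremely dangerous} point, and proved the converse for torsion-free isotropy. Our proposition is a self-similar form of these results, and we prove it from scratch. The computation of fixed paths goes back to \cite{EP}, and the singular function used in Theorem \ref{thm:main} is the one in \cite{AS}. Our contribution is to show that this elementary necessary condition already yields the whole classification.

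The same proposition gives a short proof of the criterion in \cite{AS} for the faithful quotient of the action, which was introduced in \cite{HW} (Theorem \ref{thm:faithful}). For Katsura algebras themselves, we also improve the polynomial space bound of \cite{AS} to polynomial time. We do not revisit their algorithm for the faithful quotient.

Section \ref{sec:prelim} fixes notation. Sections \ref{sec:singular} and \ref{sec:fixed} prove the two facts above, and Section \ref{sec:main} combines them. The faithful quotient is treated in Section \ref{sec:faithful} and the algorithm in Section \ref{sec:complexity}. Section \ref{sec:examples} gives two examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and self-similar group bundles}

Let $E=(E^0,E^1,\range,\source)$ be a finite directed graph in which every vertex is the range of an edge. A path is a sequence of edges $p=e_1\ldots e_n$ with $\source(e_i)=\range(e_{i+1})$. We read it from left to right and say that it \emph{leads from} $\range(p)=\range(e_1)$ \emph{to} $\source(p)=\source(e_n)$. Vertices are paths of length $0$. A path is \emph{simple} if it repeats no vertex, and a cycle is \emph{simple} if only its endpoints coincide. We write $E^*$ and $E^\omega$ for the sets of finite and infinite paths, and $pE^*$ and $pE^\omega$ for those with prefix $p$. The cylinders $pE^\omega$ are non-empty and form a basis of compact open sets for $E^\omega$.

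A \emph{self-similar group bundle} $(G,E)$ consists of countable groups $G_v$ ($v\in E^0$), actions of $G_v$ on $vE^*$ preserving lengths and sources, and \emph{sections} $g|_p\in G_{\source(p)}$, such that $g|_v=g$ and
\begin{equation}\label{eq:sections}
g(pq)=g(p)\,g|_p(q),\qquad g|_{pq}=(g|_p)|_q,\qquad (gh)|_p=g|_{h(p)}\,h|_p.
\end{equation}
In particular, $h\mapsto h|_p$ is a homomorphism on the stabilizer of $p$. The identity of $G_v$ is written $1$ or $v$. The action need not be faithful. It extends to an action on $vE^\omega$ by homeomorphisms, and for $g\in G_v$ we put
\begin{align*}
\Fix(g)&=\{y\in vE^\omega: g(y)=y\},\\
T(g)&=\{y\in vE^\omega: g(w)=w\text{ and }g|_w=1\text{ for some prefix $w$ of $y$}\}.
\end{align*}
The paths in $T(g)$ are said to be \emph{strongly fixed} by $g$. The set $\Fix(g)$ is closed, $T(g)$ is an open subset of it, and $T(1)=vE^\omega$. For $F\subseteq G_v$ we write $T(F)=\bigcup_{h\in F}T(h)$.

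\subsection{Ample groupoid algebras and their simplicity}

The inverse semigroup of $(G,E)$ consists of $0$ and the elements $t=pgq^*$, where $\source(p)=\source(q)$ and $g\in G_{\source(p)}$. This expression is unique. For a path $u$ with $|u|\geq|q|$ we have
\begin{equation}\label{eq:product}
tu=p\,g(w)\,g|_w\ \text{ if }u=qw,\qquad tu=0\ \text{ otherwise}.
\end{equation}
The ample groupoid $\G$ of $(G,E)$ has unit space $E^\omega$. Its arrows are the germs $[t,x]$ with $x=qy\in qE^\omega$, and such a germ has source $x$ and range $p\,g(y)$. Two germs $[t,x]$ and $[t',x]$ are equal when $tu=t'u$ for some prefix $u$ of $x$, and then this holds for all longer prefixes. The sets $U_t=\{[t,x]:x\in qE^\omega\}$ form a basis of compact open bisections, and the source map is open. Directly from the definitions, for $g\in G_v$,
\begin{equation}\label{eq:unit}
[g,y]\text{ is a unit}\iff y\in T(g).
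\end{equation}

Let $\chi_t$ be the characteristic function of $U_t$. For a field $K$, the \emph{Steinberg algebra} $K\G$ is the $K$-span of the $\chi_t$ under convolution, and $\chi_t\chi_{t'}=\chi_{tt'}$ \cite{St}. The algebra $C_r^*(\G)$ is the completion of $\CC\G$ in the reduced norm. Its elements are identified with functions on $\G$, and $\sup|f|\leq\|f\|$ \cite{Re,CEPSS}. A function $f$ is \emph{singular} if $\{\gamma:f(\gamma)\neq0\}$ has empty interior. The singular functions form the ideals $J_K\subseteq K\G$ and $J\subseteq C_r^*(\G)$.

The rest of this subsection is needed only for the corollaries on simplicity. Recall that $\G$ is \emph{minimal} if all orbits are dense, and \emph{topologically free} if no non-empty open set consists of non-unit arrows with equal range and source. It is \emph{locally contracting} if every non-empty open set of units contains a compact open set that some bisection carries onto a proper subset of itself.

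\begin{Theorem}[{\cite[Section 4]{SS}, \cite[Theorems 7.26 and 7.29]{KM}}]\label{thm:standard}
Let $\G$ be a second countable amenable ample groupoid. Then $K\G$ is simple if and only if $\G$ is minimal and topologically free and $J_K=0$. The same holds for $C_r^*(\G)$ with $J$ in place of $J_K$. If $C_r^*(\G)$ is simple and $\G$ is locally contracting, then $C_r^*(\G)$ is purely infinite.
\end{Theorem}

The groupoid of $(G,E)$ is amenable when the groups $G_v$ are amenable \cite[Section 2]{MS}, so the theorem applies to bundles of cyclic groups. The next lemma is also known; see \cite{EP,KMu}.

\begin{Lemma}\label{lem:dynamics}
The groupoid of $(G,E)$ is minimal and topologically free if and only if
\begin{enumerate}[leftmargin=3.5em]
\item[(C1)] all cycles of $E$ lie in one strongly connected component, which is not a single simple cycle; and
\item[(Evr)] $T(g)\neq\emptyset$ for every $g$ that acts trivially.
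\end{enumerate}
In that case it is locally contracting.
\end{Lemma}

\begin{proof}
The orbit of $x$ meets $pE^\omega$ exactly when a path leads from $\source(p)$ to a vertex of $x$. Every infinite path meets a cycle, so minimality means that all cycles lie in one component. Assume this. If the component is a single cycle $c$, then $\{[c,c^\omega]\}$ is open and $\G$ is not topologically free.

Otherwise $E^\omega$ has no isolated points. Suppose that range and source agree on $U_t$, where $t=pgq^*$. Then $p\,g(y)=qy$ for all $y\in\source(q)E^\omega$. If $|p|\neq|q|$, this equation would determine $y$ edge by edge, giving an isolated point. So $p=q$ and $g$ acts trivially. For such $t$, the set $U_t$ contains a unit exactly when $T(g)\neq\emptyset$. Thus topological freeness is equivalent to (Evr).

Finally, every cylinder contains a cylinder $pE^\omega$ with a cycle $c$ at $\source(p)$. The element $pcp^*$ carries it onto $pcE^\omega$, which is smaller because $pc^\omega$ is not isolated.
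\end{proof}

\subsection{Katsura algebras and KEP-groupoids}

A \emph{Katsura pair} $(A,B)$ consists of two $N\times N$ integer matrices such that $A$ is non-negative without zero rows, and $B_{u,v}=0$ whenever $A_{u,v}=0$. The graph $E=E_A$ has vertices $1,\dots,N$ and edges $e_{u,v,i}$ ($0\leq i<A_{u,v}$) with range $u$ and source $v$. Let $\hat G_v=\langle g_v\rangle$ be infinite cyclic, and define
\begin{equation}\label{eq:action}
g_u^k(e_{u,v,i})=e_{u,v,j},\qquad g_u^k|_{e_{u,v,i}}=g_v^l,\qquad\text{where } kB_{u,v}+i=lA_{u,v}+j
\end{equation}
and $0\leq j<A_{u,v}$. The resulting self-similar group bundle $(\hat G,E)$ is the \emph{Katsura--Exel--Pardo groupoid}, or \emph{KEP-groupoid}. We denote its ample groupoid by $\hat\G$ and its singular ideals by $\hat J_K$ and $\hat J$. By \cite{EP}, $C_r^*(\hat\G)=\mathcal O_{A,B}$.

Dividing each $\hat G_v$ by the kernel of its action gives another self-similar bundle of cyclic groups, the \emph{faithful KEP-groupoid}.

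\section{Algebraic and $C^*$-algebraic singular functions}\label{sec:singular}

In this section $(G,E)$ is any self-similar group bundle. We first determine where two basic bisections meet.

\begin{Lemma}\label{lem:germs}
Let $t=p_1g_1q_1^*$ and $t'=p_2g_2q_2^*$. Let $u$ be a path with source $v$ and $|u|\geq|q_1|,|q_2|$, and suppose that $tu=pg\neq0$, where $p\in E^*$ and $g\in G_v$. Then for $y\in vE^\omega$,
\[
[t,uy]\in U_{t'}\iff t'u=pgh\ \text{ for some $h\in G_v$ with }y\in T(h).
\]
\end{Lemma}

\begin{proof}
If $t'u=0$, both sides fail. Otherwise \eqref{eq:product} lets us write $t'u=p'gh$ with $p'\in E^*$ and $h\in G_v$. For a prefix $w$ of $y$,
\[
tuw=p\,g(w)\,g|_w\qquad\text{and}\qquad t'uw=p'\,g(h(w))\,g|_{h(w)}\,h|_w.
\]
These are equal exactly when $p'=p$, $h(w)=w$ and $h|_w=1$.
\end{proof}

\begin{Proposition}\label{prop:key}
Suppose that $J\neq0$, or that $J_K\neq0$ for some field $K$. Then there are a vertex $v$ and a finite set $F\subseteq G_v$ such that $T(F)$ is a dense proper subset of $vE^\omega$.
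\end{Proposition}

\begin{proof}
Let $f$ be singular with $f(\gamma)\neq0$, where $\gamma=[t,x]$. Choose a finite sum $f_0=\sum_i a_i\chi_{t_i}$ such that
\begin{equation}\label{eq:approx}
f(\delta)\neq0\quad\text{whenever}\quad f_0(\delta)=f_0(\gamma).
\end{equation}
In $K\G$ take $f_0=f$. In $C_r^*(\G)$ take any $f_0$ with $\|f-f_0\|<|f(\gamma)|/2$.

Write $x=uz$, with $u$ so long that Lemma \ref{lem:germs} applies to $t$ and each $t_i$, and that $t_iu=tu$ whenever $\gamma\in U_{t_i}$. Put $v=\source(u)$ and $tu=pg$. Let $I$ be the set of those $i$ for which $t_iu=pgh_i$ with $h_i\in G_v$. By the lemma,
\begin{equation}\label{eq:value}
f_0([t,uy])=\sum_{i\in I,\ y\in T(h_i)}a_i\qquad(y\in vE^\omega).
\end{equation}
Let $F=\{h_i:i\in I\}\setminus\{1\}$. If $z\in T(h_i)$, then $\gamma\in U_{t_i}$, and so $h_i=1$ by the choice of $u$. Hence $z\notin T(F)$, and $T(F)$ is proper.

For every $y\notin T(F)$, the sum in \eqref{eq:value} runs over the same indices, namely those with $h_i=1$. So $f_0([t,uy])=f_0([t,uz])=f_0(\gamma)$, and $f([t,uy])\neq0$ by \eqref{eq:approx}. If these $y$ filled a cylinder, then $f$ would be non-zero throughout a non-empty open subset of $U_t$. As $f$ is singular, $T(F)$ is dense.
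\end{proof}

\section{Fixed paths}\label{sec:fixed}

Fix a Katsura pair $(A,B)$. For an edge $e$ put $A_e=A_{\range(e),\source(e)}$ and $B_e=B_{\range(e),\source(e)}$, and extend multiplicatively to paths. We call $p$ a \emph{zero path} if $B_p=0$, and we set
\[
Y_v=\{y\in vE^\omega: y\text{ contains a zero edge}\}.
\]

\begin{Lemma}[{cf.\ \cite[Lemma 18.4]{EP}}]\label{lem:fixed}
The element $g_v^k\in\hat G_v$ fixes $p\in vE^*$ if and only if $kB_q/A_q\in\ZZ$ for all prefixes $q$ of $p$. In that case $g_v^k|_p=g_{\source(p)}^{kB_p/A_p}$. Consequently,
\begin{equation}\label{eq:T}
T(g)=\Fix(g)\cap Y_v\qquad\text{for all }g\in\hat G_v\setminus\{1\}.
\end{equation}
\end{Lemma}

\begin{proof}
For an edge, the first two claims are the case $j=i$ of \eqref{eq:action}. They follow for paths by induction, using \eqref{eq:sections}. So for $k\neq0$, the section of $g_v^k$ at a fixed path is trivial exactly when that path is zero. This gives \eqref{eq:T}.
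\end{proof}

The next lemma is not used to prove Theorem \ref{thm:main}. It expresses non-faithfulness in terms of the matrices.

\begin{Lemma}[{cf.\ \cite[Proposition 4.4]{AS}}]\label{lem:kernel}
The group $\hat G_v$ acts non-faithfully if and only if $A_c$ divides $B_c$ for every simple cycle $c$ to which a non-zero path leads from $v$. In that case, $g_v^k$ acts trivially as soon as $kB_p/A_p\in\ZZ$ for all simple $p\in vE^*$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:fixed}, $g_v^k$ acts trivially exactly when $kB_p/A_p\in\ZZ$ for all $p\in vE^*$. Suppose that this holds with $k\neq0$, and that a non-zero path $p$ leads to $c$. Then $k(B_p/A_p)(B_c/A_c)^n\in\ZZ$ for all $n$, which forces $B_c/A_c\in\ZZ$.

Conversely, assume the divisibility condition. Deleting simple cycles one at a time from a non-zero path $p\in vE^*$ leaves a simple path $p'$, and $B_p/A_p$ is an integer multiple of $B_{p'}/A_{p'}$. So any common denominator $k$ of the finitely many ratios $B_{p'}/A_{p'}$ makes $g_v^k$ act trivially.
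\end{proof}

\section{The singular ideal for KEP-groupoids}\label{sec:main}

We can now prove the theorem of Aakre and Szak\'acs.

\begin{Theorem}[{\cite[Theorems 3.3 and 5.7]{AS}}]\label{thm:main}
For a Katsura pair $(A,B)$ and any field $K$, the following are equivalent.
\begin{enumerate}[(a)]
\item The singular ideal $\hat J$ of $\mathcal O_{A,B}$ is non-zero.
\item The singular ideal $\hat J_K$ of $K\hat\G$ is non-zero.
\item For some vertex $v$, the group $\hat G_v$ acts non-faithfully and
\begin{enumerate}[leftmargin=3em]
\item[(T1)] $B_{rc}\neq0$ for some simple path $r\in vE^*$ and some simple cycle $c$ at $\source(r)$;
\item[(T2)] every $p\in vE^*$ has an extension $pq$ with $B_{pq}=0$.
\end{enumerate}
\end{enumerate}
\end{Theorem}

\begin{proof}
Condition (T2) says that $Y_v$ is dense in $vE^\omega$. Condition (T1) says that $Y_v\neq vE^\omega$. Indeed, it gives $rc^\omega\notin Y_v$, and conversely a path outside $Y_v$, cut at its first repeated vertex, provides $r$ and $c$.

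Assume (a) or (b), and take $v$ and $F$ from Proposition \ref{prop:key}. Since $T(F)$ is proper, $F=\{g_v^{k_1},\dots,g_v^{k_n}\}$ with all $k_i\neq0$. By \eqref{eq:T},
\[
T(F)=Y_v\cap\bigcup_{h\in F}\Fix(h).
\]
The union on the right is closed and contains the dense set $T(F)$, so it is all of $vE^\omega$. Hence $Y_v=T(F)$ is dense and proper. Moreover, $g_v^{k_1\cdots k_n}\neq1$ is a power of every element of $F$, so it acts trivially. This proves (c).

Assume (c), and let $g\in\hat G_v\setminus\{1\}$ act trivially. Then $T(g)=Y_v$ by \eqref{eq:T}. By \eqref{eq:unit}, the function $f=\chi_v-\chi_g$ takes the value $1$ at each unit in $vE^\omega\setminus Y_v$, and it vanishes at all arrows whose source is not in this set. The set is non-empty and has empty interior, and the source map is open. So $f$ is non-zero and singular. This proves (b), and taking $K=\CC$ proves (a).
\end{proof}

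\begin{Corollary}[{\cite[Corollary 5.8]{AS}}]\label{cor:main}
For any field $K$, each of $\mathcal O_{A,B}$ and $K\hat\G$ is simple if and only if $E$ satisfies \textup{(C1)} and
\begin{enumerate}[leftmargin=3.5em]
\item[(C2)] condition \textup{(T1)} fails at every vertex $v$ where $\hat G_v$ acts non-faithfully.
\end{enumerate}
In that case $\mathcal O_{A,B}$ is purely infinite.
\end{Corollary}

\begin{proof}
By Theorem \ref{thm:standard}, Lemma \ref{lem:dynamics} and Theorem \ref{thm:main}, it suffices to show that (C2) holds exactly when (Evr) holds and (c) fails. Let $g\in\hat G_v\setminus\{1\}$ act trivially, so that $T(g)=Y_v$.

If (C2) holds, then (c) fails, and $T(g)=vE^\omega$ gives (Evr). Conversely, suppose that (Evr) holds and (c) fails. For each $p\in vE^*$, the section $g|_p$ acts trivially, so $T(g)$ contains the non-empty set $p\,T(g|_p)$. Thus $Y_v$ is dense, which is (T2), and therefore (T1) fails at $v$.
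\end{proof}

\begin{Remark}
The proof of Theorem \ref{thm:main} uses the finiteness of $E^0$ only to restate $Y_v\neq vE^\omega$ as (T1). With (T1) read in the former way, the theorem also holds for the groupoids of countably infinite row-finite Katsura pairs.
\end{Remark}

\section{The singular ideal for faithful KEP-groupoids}\label{sec:faithful}

Now let $(G,E)$ be the faithful KEP-groupoid, with ample groupoid $\G$ and singular ideals $J_K$ and $J$. Suppose that $G_v$ is finite and that $c$ is a cycle at $v$. As in \cite{AS}, a subgroup $H\leq G_v$ is \emph{$c$-stable} if it fixes $c$ and $h\mapsto h|_c$ maps $H$ onto $H$, hence bijectively. A product of $c$-stable subgroups is $c$-stable, so there is a largest one, denoted by $G_c$.

\begin{Theorem}[{cf.\ \cite[Theorems 3.3 and 6.14]{AS}}]\label{thm:faithful}
For any field $K$, the following are equivalent.
\begin{enumerate}[(a)]
\item $J\neq0$.
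\item $J_K\neq0$.
\item There are a vertex $v$ with $G_v$ finite and a simple cycle $c$ at $v$ such that $G_c$ has no free orbit on $vE^\omega$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Assume (a) or (b). Take $v$ and $F$ from Proposition \ref{prop:key}, and let $z\in vE^\omega\setminus T(F)$. As before, the sets $\Fix(h)$ with $h\in F$ cover $vE^\omega$. Let $F_0$ consist of the elements of $F$ that fix $z$. For a prefix $w$ of $z$, let $H_w\leq G_{\source(w)}$ be generated by the sections $h|_w$ with $h\in F_0$. None of these sections is $1$, because $z\notin T(F)$.

Take $w$ so long that every element of $F\setminus F_0$ moves it. Then each path $wy$ is fixed by some $h\in F_0$, so each $y\in\source(w)E^\omega$ is fixed by one of the sections $h|_w$. In particular $H_w$ has no free orbit. Also $G_{\source(w)}$ is finite, since in an infinite cyclic group these sections would have a common power other than $1$, which would act trivially.

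If $ww'$ is a longer prefix of $z$, then $H_w$ fixes $w'$ and $H_{ww'}=H_w|_{w'}$. So the order of $H_w$ is eventually constant. Choose $w$ beyond that point and such that $z$ continues after $w$ with a simple cycle $c$. Then $H_w$ and $H_w|_c$ are subgroups of equal order in one finite cyclic group, so they coincide. Hence $H_w\leq G_c$, and (c) holds at the vertex $\source(w)$.

Assume (c). For each prime $\ell$ dividing $|G_c|$, choose $h_\ell\in G_c$ of order $\ell$, and put
\[
f=\prod_\ell(\chi_v-\chi_{h_\ell}).
\]
Expanding gives $\chi_v$ plus terms $\pm\chi_h$ with $h\in G_c\setminus\{1\}$. For such $h$, stability gives $h|_{c^n}\neq1$ for all $n$, so $c^\omega\notin T(h)$. By \eqref{eq:unit}, $f(c^\omega)=1$.

Every $y\in vE^\omega$ has a non-trivial stabilizer in the cyclic group $G_c$, so it is fixed by some $h_\ell$. Thus finitely many closed sets $\Fix(h_\ell)$ cover $vE^\omega$, and their interiors have dense union. By faithfulness, these interiors are the sets $T(h_\ell)$. If $y\in T(h_\ell)$, then $\chi_v-\chi_{h_\ell}$ vanishes at all arrows with source $y$. So does $f$, because the factors commute and we may put this one last. Hence $f$ is singular. This proves (b), and taking $K=\CC$ proves (a).
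\end{proof}

The singular element in \cite{AS} has one factor for each proper divisor of $|G_c|$, and is shown to be non-zero by counting roots of polynomials in each characteristic. Keeping only the factors of prime order makes that count unnecessary. Elements of prime order play a related role in \cite[Theorem K]{H1}.

\begin{Corollary}[{\cite[Corollary 6.15]{AS}}]
For any field $K$, each of $C_r^*(\G)$ and $K\G$ is simple if and only if $E$ satisfies \textup{(C1)} and $G_c$ has a free orbit on $vE^\omega$ for every simple cycle $c$ at a vertex $v$ with $G_v$ finite. In that case $C_r^*(\G)$ is purely infinite.
\end{Corollary}

\begin{proof}
A faithful action satisfies (Evr). Apply Theorem \ref{thm:standard}, Lemma \ref{lem:dynamics} and Theorem \ref{thm:faithful}.
\end{proof}

\section{Time complexity}\label{sec:complexity}

The algorithms of \cite{AS} run through all simple paths. For Katsura algebras, a recursion on the length of paths avoids this.

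\begin{Proposition}
Given $(A,B)$ with entries in binary, one can decide in polynomial time whether $\hat J=0$ and whether $\mathcal O_{A,B}$ is simple.
\end{Proposition}

\begin{proof}
Let $R_v$ be the set of vertices to which a non-zero path leads from $v$. Condition (T1) says that the non-zero edges on $R_v$ contain a cycle. Condition (T2) says that a zero edge can be reached from every vertex of $R_v$. These conditions and (C1) can be tested by graph searches on $N$ vertices. It remains to test faithfulness.

Let $d_n(v)$ be the least $k>0$ such that $g_v^k$ fixes all paths in $vE^*$ of length at most $n$. By Lemma \ref{lem:fixed}, $d_0(v)=1$ and
\[
d_{n+1}(v)=\lcm\left\{\frac{A_{v,u}\,d_n(u)}{\gcd(A_{v,u}\,d_n(u),\,B_{v,u})}: B_{v,u}\neq0\right\},
\]
where the empty lcm is $1$. By induction, $d_n(v)$ divides $L^n$, where $L$ is the product of the non-zero entries of $A$. So $d_0,\dots,d_N$ can be computed in polynomial time.

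We claim that $\hat G_v$ acts non-faithfully exactly when $d_N=d_{N-1}$ on $R_v$. The recursion on $R_v$ involves only vertices of $R_v$. So if equality holds, then $d_n(v)=d_N(v)$ for all $n\geq N$, and $g_v^{d_N(v)}$ acts trivially. Conversely, if $\hat G_v$ acts non-faithfully, then so does $\hat G_u$ for each $u\in R_v$, by Lemma \ref{lem:kernel}. Simple paths have length less than $N$, so the same lemma shows that $g_u^{d_{N-1}(u)}$ acts trivially. Hence $d_N(u)=d_{N-1}(u)$.
\end{proof}

\section{Examples}\label{sec:examples}

As observed in \cite{AS}, either of $\hat J$ and $J$ can vanish without the other. We illustrate the two singular functions constructed above, writing $v_i$ for the $i$th vertex and $g$ for the generator at $v_1$.

\begin{Example}
Let
\[
A=\begin{pmatrix}1&1\\1&0\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\]
Both groups act trivially, and $Y_{v_1}=v_1E^\omega\setminus\{c^\omega\}$, where $c$ is the loop. So $\chi_{v_1}-\chi_g$ is a singular function supported on two points, and $\mathcal O_{A,B}$ is not simple, although (C1) and (Evr) hold. The faithful quotient has trivial groups, so $J=0$.
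\end{Example}

\begin{Example}
The following pair is adapted from \cite[Example 8.2]{AS}:
\[
A=\begin{pmatrix}1&3&2\\1&0&0\\1&0&0\end{pmatrix},\qquad B=\begin{pmatrix}1&2&3\\3&0&0\\2&0&0\end{pmatrix}.
\]
There are no zero edges, so $\hat J=0$. The ratios $B_p/A_p$ are $1$, $2$ and $3$ on simple cycles, and $1$, $2/3$ and $3/2$ on simple paths from $v_1$. Hence $G_{v_1}$ has order $6$, and it is $c$-stable for the loop $c$. A path that first leaves the loop towards $v_2$ is fixed by $g^3$, one that first leaves towards $v_3$ is fixed by $g^2$, and $c^\omega$ is fixed by both. So there is no free orbit, and $(\chi_{v_1}-\chi_{g^2})(\chi_{v_1}-\chi_{g^3})$ is a non-zero singular function over every field.
\end{Example}

\end{document}
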